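\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\mathbbm{k}}
\def\1{\mathbf{1}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\YD{\mathcal{YD}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Rep{\operatorname{Rep}}
\def\Vec{\operatorname{Vec}}
\def\comod{\operatorname{comod}}
\def\FPdim{\operatorname{FPdim}}
\def\gr{\operatorname{gr}}
\def\ad{\operatorname{ad}}
\def\GL{\operatorname{GL}}
\def\rev{\mathrm{rev}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
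\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Graded finite quasi-quantum groups]{On graded finite quasi-quantum groups \\ and their Morita equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite tensor categories with a $\Z$-grading, assuming neither pointedness nor any sign condition on the degrees. In every characteristic, such a category is shown to be Morita equivalent to the bosonization of a connected positively graded braided Hopf algebra over a canonical Levi category. It follows that the graded nondegenerate braided finite tensor categories are exactly the quantum doubles of such braided Hopf algebras. We also solve the Morita equivalence problem for bosonized Nichols algebras: the only equivalences are those coming from reflections and from equivalences of the underlying twisted Yetter-Drinfeld categories. In characteristic zero this classifies, up to Morita equivalence, all graded finite tensor categories whose Levi category is a pointed fusion category over an abelian group.
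\end{abstract}

\maketitle

\section{Introduction}
The classification of finite quasi-quantum groups rests on the fact that a coradically graded pointed coquasi-Hopf algebra is a bosonization $R\#\k G$. We prove that, up to Morita equivalence, bosonization accounts for every finite tensor category that has a grading, and we determine when two bosonized Nichols algebras are Morita equivalent. The base field $\k$ is algebraically closed, and its characteristic is arbitrary unless we specify it.

For abelian groups in characteristic zero, Huang, Yang and Zhang \cite{HYZ} classified the finite-dimensional coradically graded pointed coquasi-Hopf algebras when the order is odd, and Huang, Liu, Yang and Ye \cite{HLYY} removed this restriction. The paper \cite{HYZ} ends by asking for a quasi-Hopf version of the reflection theory of \cite{AHS}. Such a theory is now available \cite{LL,Li2}, and Li \cite{Li1} has applied it to nonabelian groups in rank two. Two questions concern the whole programme. Which finite tensor categories beyond the pointed ones can be reached by it? And which of the resulting categories are Morita equivalent, that is, have the same quantum double? Reflections preserve the double \cite{HS,BLS}, and the second question asks for a converse.

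To be concrete, let $H=\bigoplus_{n\in\Z}H_n$ be a finite-dimensional graded quasi-Hopf algebra. If there are no negative degrees, then $H$ projects onto $H_0$ and Radford's theorem applies. If degrees of both signs occur, then $H_0$ is in general neither a quasi-Hopf subalgebra nor a quotient of $H$. We replace it by the algebra
\begin{equation}\label{eq:L}
L=H_0\Big/\sum_{n>0}H_nH_{-n},
\end{equation}
which acts on the lowest component of every graded module. Its categorical version will be called the Levi category. The model is the Levi subgroup attached to a cocharacter of an algebraic group. Highest weight theory for graded algebras, as in \cite{BT}, starts from a triangular decomposition, and the reconstruction of quantum doubles by Creutzig, Lentner and Rupert \cite{CLR} starts from a suitable commutative algebra. Here only the grading is given.

The main idea is to follow the Hilbert series through a Morita class. Passing to bimodules over a graded exact algebra $E$ changes the lowest degree of this series by the sum of the lowest and the highest degree of $E$. From a projective object we construct an $E$ that removes all negative degrees. Its exactness comes from the theorem of Coulembier, Stroi\'nski and Tubbenhauer \cite{CST} that simple algebras are exact.

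The first main result, Theorem \ref{t:main}, says that a graded finite tensor category is Morita equivalent to a bosonization over its Levi category. In particular $L$ is a quasi-Hopf algebra, and $H$ is Morita equivalent to some $R\#L$. The second, Theorem \ref{t:double}, says that a graded nondegenerate braided finite tensor category is, in a unique way, the category of Yetter-Drinfeld modules over a connected positively graded braided Hopf algebra. The third, Theorem \ref{t:morita}, is the converse asked for above. Its proof uses the conjugacy of maximal tori, in line with the analogy between partial dualizations and Weyl group elements proposed by Lentner and Priel \cite{LP}. Together with \cite{HLYY}, these results give a classification that includes nonpointed categories, and an intrinsic characterization of small quantum groups of diagonal type (Theorem \ref{t:class}).

Section 2 collects the background. Section 3 develops the theory of graded finite tensor categories and proves the first main result. Quantum doubles and the classification results are treated in Section 4. Section 5 gives examples and indicates what is not settled here.

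\section{Preliminaries}
We use the terminology of \cite{EGNO}. All objects, including algebras and Hopf algebras, have finite length.

\subsection{Exact algebras and Morita equivalence}
An algebra $E$ in a finite tensor category $\cC$ is {\bf exact} if its category of right modules $\cC_E$ is an exact module category.

\begin{theorem}\cite{CST}\label{t:cst}
An algebra in a finite tensor category is exact if and only if it has no nonzero nilpotent ideal, if and only if it is a finite product of simple algebras.
\end{theorem}

Let $E$ be simple. We need the following facts from \cite[Section 3]{EO}. The bimodule category $\cD={}_E\cC_E$ is a finite tensor category, and $\otimes_E\colon\cC_E\times\cD\to\cC_E$ is biexact. For simple $M,N\in\cC_E$, the module $N$ is a subquotient of $X\otimes M$ for some $X\in\cC$. If $E'\in\cD$ is the internal endomorphism algebra of a simple $M\in\cC_E$, then $E'$ is simple as a left module over itself, and
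\begin{equation}\label{eq:dc}
\cC\cong{}_{E'}\cD_{E'},\qquad X\mapsto\underline{\Hom}_{\cD}(M,X\otimes M).
\end{equation}
The categories $\cD$ so obtained are called {\bf Morita equivalent} to $\cC$. Two finite tensor categories are Morita equivalent if and only if their centers are braided equivalent \cite[Theorem 8.12.3]{EGNO}.

A braided finite tensor category $\cZ$ is {\bf nondegenerate} if $\cZ\boxtimes\cZ^{\rev}\to Z(\cZ)$ is an equivalence; see \cite{Sh} for equivalent conditions.

\begin{theorem}\cite{SY}\label{t:sy}
Let $A$ be a commutative exact algebra with $\Hom(\1,A)=\k$ in a nondegenerate $\cZ$. Then $\cZ_A$ is a finite tensor category, and its subcategory $\cA$ of local modules is a nondegenerate braided finite tensor category. The free module functor and the inclusion of $\cA$ induce a braided equivalence $\cZ\boxtimes\cA^{\rev}\cong Z(\cZ_A)$.
\end{theorem}

\subsection{Bosonization and Yetter-Drinfeld modules}
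Let $\cL$ be a finite tensor category and $R$ a Hopf algebra in $Z(\cL)$. The left $R$-modules in $\cL$ form a finite tensor category ${}_R\cL$, the {\bf bosonization} of $R$. Radford's theorem takes the following form.

\begin{lemma}\cite[Section 5]{BLV}\label{l:radford}
Let $F\colon\cD\to\cL$ be a tensor functor between finite tensor categories which has a tensor section, and let $F^\ell$ be its left adjoint. Then $R=FF^\ell(\1)$ is canonically a Hopf algebra in $Z(\cL)$, and $F$ lifts to a tensor equivalence $\cD\cong{}_R\cL$.
\end{lemma}

For a Hopf algebra $R$ in a braided finite tensor category $\cA$, let $\YD_R(\cA)$ be the braided category of Yetter-Drinfeld modules over $R$ in $\cA$. We have
\begin{align}
\YD_{K\#R}(\cA)&\cong\YD_K(\YD_R(\cA)),\label{eq:iter}\\
Z({}_R\cL)&\cong\YD_R(Z(\cL)).\label{eq:center}
\end{align}
The first equivalence is due to Bespalov \cite{Be} and does not change underlying objects. For the second, the usual functor from right to left is fully faithful, because the half-braidings with objects of $\cL$ and with $R$ recover the central structure and the coaction. Moreover both sides have Frobenius-Perron dimension $\FPdim(R)^2\FPdim(\cL)^2$. The category of $R$-comodules in $\cL$ has the same center. In particular, for a finite group $G$ with a $3$-cocycle $\Phi$, the center of $\comod(R\#\k G)$ is $\YD_R({}^{\k G}_{\k G}\YD^\Phi)$.

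The forgetful functor $F\colon\YD_R(\cA)\to{}_R\cA$ is central, and its right adjoint sends $M$ to the cofree comodule $R\otimes M$. Let $A_R$ be the image of $\1$ under this adjoint; it is $R$ with the regular coaction and the adjoint action. By \cite[Section 6]{BN}, $A_R$ is a commutative algebra and
\begin{equation}\label{eq:AR}
\YD_R(\cA)_{A_R}\cong{}_R\cA
\end{equation}
as tensor categories, with $F$ corresponding to the free module functor.

\subsection{Nichols algebras and reflections}
Let $\cA$ be a braided fusion category and $V=V_1\oplus\cdots\oplus V_\theta$ with simple $V_j$. The Nichols algebra $B(V)$ is the connected graded Hopf algebra generated and cogenerated by $V$ in degree one. We assume that it has finite length, and grade it by $\Z^\theta$ with $\deg V_j=e_j$.

Fix $i$. The projection onto $B(V_i)$ gives $B(V)=K\#B(V_i)$, where $K$ is a Hopf algebra in $\YD_{B(V_i)}(\cA)$. For $j\neq i$ let $K^j$ be the part of $K$ with degrees in $e_j+\Z e_i$, and let $V_j'$ be its highest component. Put $V_i'=V_i^*$. The object $r_i(V)=\bigoplus_jV_j'$ is the $i$-th {\bf reflection} of $V$. By \cite{BLS} there is a braided equivalence
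\[\Omega\colon\YD_{B(V_i)}(\cA)\to\YD_{B(V_i^*)}(\cA)\]
which does not change underlying objects. The next lemma is due to Heckenberger and Schneider \cite{HS} over Hopf algebras; see also \cite{LL,Li2}. We recall the argument.

\begin{lemma}\label{l:refl}
The $V_j'$ are simple and $B(r_i(V))\cong\Omega(K)\#B(V_i^*)$. There is a braided equivalence $\YD_{B(V)}(\cA)\cong\YD_{B(r_i(V))}(\cA)$ which does not change underlying objects.
\end{lemma}
\begin{proof}
We have $B(V_i)V_jB(V_i)=(\ad B(V_i)V_j)B(V_i)$. Hence $K\#B(V_i)$ is generated by $V$ if and only if $K$ is generated by $\bigoplus_jK^j$ and each module $K^j$ is generated by $V_j$. The dual statement holds for cogeneration. A graded Yetter-Drinfeld module is simple if and only if its lowest component is simple and both generates and cogenerates it, because any coinvariant subobject generates a Yetter-Drinfeld submodule.

So the condition that $K\#B(V_i)$ is the Nichols algebra of a sum of $\theta$ simple objects says that $K=B(\bigoplus_jK^j)$ and that the $K^j$ are simple. These properties are preserved by $\Omega$. Since $V_i^*$ has degree $-e_i$, the generating component of $\Omega(K^j)$ is $V_j'$. The last assertion follows from \eqref{eq:iter}.
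\end{proof}

\subsection{Gradings}\label{ss:grad}
Let $P$ be a projective generator of $\cC$. Identify $\cC$ with the category of modules over $\Lambda=\End(P)^{\mathrm{op}}$ by means of $\Hom(P,-)$. Then
\[X\otimes Y=T\otimes_{\Lambda\otimes\Lambda}(X\otimes_\k Y),\qquad T=\Hom(P,P\otimes P),\]
and the unit object is $U=\Hom(P,\1)$. The associativity and unit constraints, and the braiding if there is one, are isomorphisms between bimodules built from $\Lambda,T,U$. The elements of $\GL(\Lambda)\times\GL(T)\times\GL(U)$ preserving all this structure form a linear algebraic group $\mathbf G$; compare \cite{DEN}.

\begin{definition}
Let $\Gamma=\Q^r$. A {\bf $\Gamma$-grading} of $\cC$ consists of $\Gamma$-gradings of $\Lambda,T,U$ for which all structure maps have degree zero. A {\bf graded object} is a $\Gamma$-graded $\Lambda$-module. If $\Gamma$ is not mentioned, it is $\Q$.
\end{definition}

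We allow rational degrees in order to shift objects freely. After clearing denominators, a grading is a homomorphism from a torus to $\mathbf G$. The basic example is $\Rep H$ for a $\Z$-graded quasi-Hopf algebra $H$ whose comultiplication, counit and associator have degree zero.

Write $X\langle\gamma\rangle$ for $X$ with all degrees raised by $\gamma$. Simple objects and indecomposable projective objects can be graded, uniquely up to shift, and projective covers and injective hulls of graded objects are graded \cite{GG}. The $\Hom$-spaces between graded objects are graded, and hence so are duals and internal $\Hom$'s. The torus acts semilinearly on graded objects. Therefore a subobject or a morphism that is uniquely characterized in terms of graded data is graded.

Conversely, the formulas for $\Lambda,T,U$ produce a grading from any monoidal category of graded objects with graded $\Hom$-spaces that contains a projective generator. So the notion does not depend on $P$. Likewise the categories of modules, bimodules, local modules and Yetter-Drinfeld modules over a graded algebra or Hopf algebra are graded. A tensor functor is {\bf graded} if it lifts to graded objects, preserves the degrees of morphisms, and has a tensor structure of degree zero. All the equivalences recalled above are graded when the data are. A grading is {\bf trivial} if $\Lambda,T,U$ can be chosen in degree zero.

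From now on, morphisms and subobjects of graded objects are of degree zero and graded, unless we say otherwise. A graded Hopf algebra $R$ in a trivially graded category is {\bf positive} if $R=\1\oplus\bigoplus_{n>0}R_n$.

\section{Graded finite tensor categories}
In this section $\cC$ is a graded finite tensor category. Let $L_i$ be graded representatives of its simple objects and $P_i$ their projective covers.

\subsection{Degrees and Hilbert series}
For a real number $t>0$, specialize the Grothendieck ring of graded objects by $[X\langle n\rangle]=t^n[X]$. The result is a real algebra with basis $[L_i]$, in which right multiplication by $\sum_i[L_i]$ has strictly positive entries. Left multiplications commute with this operator, so they preserve its Perron-Frobenius eigenline. This defines a character $d_t$ which is positive on nonzero objects. It is the only such character, because a positive character is a Perron-Frobenius eigenvector of the transposed matrix. Uniqueness gives $d_t(X^*)=d_{1/t}(X)$.

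For $X\neq0$ the function $t\mapsto d_t(X)$ is positive and semialgebraic. So there are rational numbers $v(X),w(X)$ and positive constants $c,c'$ with
\[d_t(X)\sim c\,t^{v(X)}\quad(t\to0),\qquad d_t(X)\sim c'\,t^{w(X)}\quad(t\to\infty).\]
Put $v(0)=\infty$ and $w(0)=-\infty$. In $\Rep H$, the number $d_t(X)$ is the graded dimension of $X$, and $v(X)$ and $w(X)$ are its lowest and highest degrees.

In general, $v(X)$ is the minimum of $v$ on the composition factors of $X$, and $w(X)$ is the maximum of $w$. Both are additive on tensor products and increase by $n$ under the shift $\langle n\rangle$. Also $v(X^*)=-w(X)$. Since $\1$ occurs in $X\otimes X^*$, we have $v(X)\le w(X)$ for $X\neq0$.

\begin{definition}
The {\bf Hilbert series} of $\cC$ and its order at $t=0$ are
\[h_\cC(t)=\sum_id_t(P_i)\,d_{1/t}(L_i),\qquad \nu(\cC)=\min_i\bigl(v(P_i)-w(L_i)\bigr)\le0.\]
We call $\cC$ {\bf positive} if $\nu(\cC)=0$.
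\end{definition}

For $\Rep H$ this is the usual Hilbert series of $H$.

\begin{lemma}\label{l:hilb}
Let $E$ be a graded simple algebra in $\cC$ and $\cD={}_E\cC_E$. The positive character of $\cD$ is $\chi_t(F)=d_t(F)/d_t(E)$, and
\[h_\cD(t)=h_\cC(t)\,\frac{d_t(E)}{d_{1/t}(E)}.\]
In particular $\nu(\cD)=\nu(\cC)+v(E)+w(E)$.
\end{lemma}
\begin{proof}
The element $\sum_i[L_i]$ acts on the specialized Grothendieck group of $\cC_E$ by a strictly positive matrix. So, up to a scalar, $d_t$ is the only positive functional $d$ on this group with $d(X\otimes M)=d_t(X)d(M)$. For $F\ne0$ the functional $M\mapsto d_t(M\otimes_EF)$ is another one. Evaluating at $M=E$ gives $d_t(M\otimes_EF)=d_t(M)\chi_t(F)$. Hence $\chi_t$ is a positive character.

Let $F_j$ be the graded simple bimodules and $Q_j$ their projective covers. Write $[E\otimes P_i\otimes E]=\sum_ja_{ij}(t)[Q_j]$, where the coefficient of $t^n$ in $a_{ij}$ is the multiplicity of the summand $Q_j\langle n\rangle$. By adjunction this is also the multiplicity of $L_i\langle-n\rangle$ in $F_j$. Therefore
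\[\sum_id_{1/t}(L_i)\,a_{ij}(t)=d_{1/t}(F_j)=d_{1/t}(E)\,\chi_{1/t}(F_j).\]
Multiply by $\chi_t(Q_j)$ and sum over $j$. As $\chi_t(E\otimes P_i\otimes E)=d_t(E)d_t(P_i)$, we obtain $d_t(E)h_\cC(t)=d_{1/t}(E)h_\cD(t)$.
\end{proof}

\begin{proposition}\label{p:pos}
Suppose that $\cC$ is positive. The graded objects with $v=w=0$, together with $0$, form a tensor subcategory $\cC_0$ of $\cC$. Every graded object has a canonical filtration by subobjects $X_{\ge n}$ with $X_{\ge n}/X_{>n}\in\cC_0\langle n\rangle$. Taking associated graded objects gives a graded tensor equivalence $\cC\cong{}_R\cC_0$, where $R$ is a positive Hopf algebra in $Z(\cC_0)$.
\end{proposition}
\begin{proof}
We have $v(L_i)\ge v(P_i)\ge w(L_i)\ge v(L_i)$, so after shifting we may assume that $v(L_i)=w(L_i)=0$. The composition factors of $P_i$ are then of the form $L_j\langle n\rangle$ with $n\ge0$. Thus for $P=\bigoplus_iP_i$ the algebra $\Lambda$ has no negative degrees, and the component of degree $n$ of a graded module records its composition factors $L_j\langle n\rangle$. This gives the filtration and identifies $\cC_0$ with the category of $\Lambda_0$-modules. It is closed under tensor products and duals by the properties of $v$ and $w$.

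The tensor product filtration on $X\otimes Y$ has its $n$-th layer in $\cC_0\langle n\rangle$, so it is the canonical filtration. Hence $\gr$ is a tensor functor on graded objects, compatible with shifts. It is the restriction from $\Lambda$ to $\Lambda_0$. Its tensor structure is natural for homogeneous morphisms of every degree, and so extends from projective objects to all of $\cC$. The inclusion of $\cC_0$ is a tensor section, and Lemma \ref{l:radford} applies. The Hopf algebra $R=\Lambda\otimes_{\Lambda_0}\1$ is positive.
\end{proof}

\subsection{The Levi category}
Let $\cP$ and $\cP_+$ be the Serre subcategories of graded objects with $v\ge0$ and $v>0$ respectively. Then $\cP$ is monoidal and $\cP_+$ is a tensor ideal in it.

\begin{definition}
The {\bf Levi category} of $\cC$ is the Serre quotient $\cL=\cP/\cP_+$.
\end{definition}

This is an abelian monoidal category, braided if $\cC$ is. Its rigidity is part of what we have to prove, since $\cP$ is not closed under duals.

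Let $S$ be a graded simple object with $v(S)=0$. Up to isomorphism there are finitely many such objects. Denote by $\nabla(S)$ the largest subobject of the injective hull of $S$ with $\nabla(S)/S\in\cP_+$.

\begin{lemma}\label{l:nabla}
\begin{itemize}
\item[(1)] If $X'\subset X$ and $X/X'\in\cP_+$, then every morphism $X'\to\nabla(S)$ extends uniquely to $X$.
\item[(2)] If $v(X)=0$, then $X$ has a nonzero morphism to some $\nabla(S)$. Its cokernel lies in $\cP_+$.
\item[(3)] The object $A=\nabla(\1)$ has a unique algebra structure with unit $\1\subset A$. This algebra is simple, and it is commutative if $\cC$ is braided.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Extend the morphism to a map from $X$ to the injective hull. Its image lies in $\cP_+$ modulo $\nabla(S)$, and hence lies in $\nabla(S)$. The extension is unique because $\nabla(S)$ has no nonzero subobject in $\cP_+$.

(2) Take a quotient $Y$ of $X$ of minimal length with $v(Y)=0$. For each simple $S\subset Y$ we have $Y/S\in\cP_+$. So $v(S)=0$, the socle of $Y$ is $S$, and $Y$ embeds in $\nabla(S)$.

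(3) By (1), the map $\1\otimes\1\to A$ extends uniquely to $A\otimes A$. Unitality, associativity and commutativity follow from uniqueness. Every nonzero ideal, graded or not, contains the socle $\1$.
\end{proof}

\subsection{The bosonization theorem}
We first show that the graded Morita class of $\cC$ contains a positive category.

\begin{proposition}\label{p:E}
There is a graded simple algebra $E$ in $\cC$ such that ${}_E\cC_E$ is positive.
\end{proposition}
\begin{proof}
Choose $i$ with $v(P_i)-w(L_i)=\nu(\cC)$, and shift so that $v(P_i)=0$. By Lemma \ref{l:nabla}(2), $P_i$ has a nonzero quotient $Y\subset\nabla(S)$ for some $S$. As $L_i$ is a quotient of $Y$,
\begin{equation}\label{eq:Y}
v(Y)=0,\qquad w(Y)\ge w(L_i)=-\nu(\cC).
\end{equation}

For each simple $M$ with $v(M)=0$, choose a nonzero morphism $S\otimes\nabla(M)\to\nabla(M')$ as in Lemma \ref{l:nabla}(2). By part (1) it extends to $Y\otimes\nabla(M)$. With $X=\bigoplus_M\nabla(M)$, these maps form a morphism $f\colon Y\otimes X\to X$. For morphisms in $\cP$, the property of having cokernel in $\cP_+$ is preserved by composition and by tensoring with $S$. So the $n$-fold iterate of $f$ is nonzero on $S^{\otimes n}\otimes X$ for every $n$.

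Let $N$ be the subalgebra of $X\otimes X^*$ generated by the image of the morphism $Y\to X\otimes X^*$ adjoint to $f$. It is a quotient of a finite sum of tensor powers of $Y$, so $N\in\cP$. By the last paragraph, the image $S^n$ of $S^{\otimes n}$ in $N$ is nonzero for all $n$. Choose a graded ideal $J$ of $N$ which is maximal among those containing no $S^n$, and put $E=N/J$.

Every nonzero graded ideal of $E$ contains the image of $S^n$ for large $n$. Hence the product of two nonzero graded ideals is nonzero. The largest nilpotent ideal of $E$ is graded, so it is zero. By Theorem \ref{t:cst}, $E$ is a product of simple algebras. The factors are graded, because the torus is connected. So there is only one factor, and $E$ is simple.

The map $Y\to E$ is nonzero on the socle $S$, and is therefore injective. Thus $v(E)=0$ and $w(E)\ge-\nu(\cC)$ by \eqref{eq:Y}. Lemma \ref{l:hilb} gives $\nu({}_E\cC_E)\ge0$. As $\nu$ is never positive, equality holds.
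\end{proof}

The algebra $E$ depends on choices. By returning from ${}_E\cC_E$ to $\cC$, we can replace it with the canonical algebra $\nabla(\1)$.

\begin{proposition}\label{p:A}
Let $A=\nabla(\1)$. Then ${}_A\cC_A$ is positive.
\end{proposition}
\begin{proof}
Let $\cD={}_E\cC_E$ be positive, with character $\chi_t$. Choose a graded simple $E$-module and identify $\cC$ with ${}_{E'}\cD_{E'}$ by \eqref{eq:dc}. If $K\subset E'$ is any nonzero subobject, graded or not, then $E'K=E'$. Hence $E'K^n=E'$ for all $n$, and $K$ is not nilpotent.

The subobject $E'_{>0}$ given by Proposition \ref{p:pos} is nilpotent, so it vanishes. Thus $w(E')=0$, and Lemma \ref{l:hilb}, applied to $\cD$ and $E'$, gives $v(E')=\nu(\cC)$. The subalgebra $E'_0=E'_{\ge0}$ lies in $\cD_0$. It has no nonzero nilpotent ideal and $\Hom(\1,E'_0)=\k$, so it is simple.

Consider the $E'$-bimodule
\[F=E'\otimes_{E'_0}E'.\]
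Lemma \ref{l:hilb} for $E'_0$ gives $\chi_t(F)=\chi_t(E')^2/\chi_t(E'_0)$. As an object of $\cC$, the bimodule $F$ therefore has $d_t(F)=\chi_t(E')/\chi_t(E'_0)$, and so $v(F)=\nu(\cC)$. Note that $w$ of a bimodule is the same in $\cC$ and in $\cD$, because $w(E')=0$.

In $\cD$, the object $F$ has no positive degrees, and its part of degree zero is $E'_0\otimes_{E'_0}E'_0=E'_0$. So the kernel of the multiplication $F\to E'$ has $w<0$. The part of degree zero generates $F$ as a bimodule, so every nonzero quotient of $F$ has $w=0$.

Now dualize in $\cC$, whose unit object is $E'$. We obtain $\1\subset F^*$ with $F^*/\1\in\cP_+$, and $F^*$ has no nonzero subobject in $\cP_+$. Hence $F^*$ embeds in $A$, and $w(A)\ge w(F^*)=-\nu(\cC)$. Since $v(A)=0$, the claim follows from Lemma \ref{l:hilb}.
\end{proof}

\begin{theorem}\label{t:main}
Let $\cC$ be a graded finite tensor category and $A=\nabla(\1)$. Then the Levi category $\cL$ is a finite tensor category, and there is a positive Hopf algebra $R$ in $Z(\cL)$ with a graded tensor equivalence
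\[{}_A\cC_A\cong{}_R\cL.\]
In particular $\cC$ is Morita equivalent to ${}_R\cL$. Moreover
\begin{equation}\label{eq:hh}
h_\cC(t)\,h_\cC(1/t)=\FPdim(\cL)^2\,d_t(R)\,d_{1/t}(R),
\end{equation}
and $R=\1$ only if the grading is trivial.
\end{theorem}
\begin{proof}
Put $\cD={}_A\cC_A$. By Propositions \ref{p:A} and \ref{p:pos}, $\cD\cong{}_R\cD_0$. We show that $\cD_0\cong\cL$. Since $v(A)=0$, the number $v$ of a bimodule is the same in $\cC$ and in $\cD$. So forgetting the actions gives a functor $\cD_0\to\cL$. It is monoidal, because $A/\1\in\cP_+$ and the kernel of $M\otimes N\to M\otimes_AN$ is a quotient of $M\otimes(A/\1)\otimes N$.

For $X\in\cP$ let $Q(X)\in\cD_0$ be the quotient of $A\otimes X\otimes A$ by its part of positive degree. The functor $Q$ is exact and vanishes on $\cP_+$. The natural map $X\to Q(X)$ has kernel and cokernel in $\cP_+$. For $M\in\cD_0$ the action $Q(M)\to M$ is left inverse to this map, so its kernel lies in $\cD_0\cap\cP_+=0$. Thus $Q$ induces a quasi-inverse.

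The indecomposable projective objects of ${}_R\cL$ are induced from those of $\cL$. Hence $h_\cD(t)=\FPdim(\cL)d_t(R)$, and \eqref{eq:hh} follows from Lemma \ref{l:hilb}. If $R=\1$, then comparing orders at $t=0$ in \eqref{eq:hh} gives
\[0\ge\nu(\cC)=\max_i\bigl(w(P_i)-v(L_i)\bigr)\ge0.\]
So $\cC$ is positive and, after shifting, all $P_i$ lie in $\cC_0$.
\end{proof}

\begin{corollary}\label{c:fusion}
Every grading of a fusion category is trivial.
\end{corollary}
\begin{proof}
Here $A=\1$, so the category is positive, and $P_i=L_i$.
\end{proof}

\begin{corollary}\label{c:hopf}
Let $H$ be a finite-dimensional $\Z$-graded quasi-Hopf algebra. Then the algebra $L$ of \eqref{eq:L} is a quasi-Hopf algebra, and a Hopf algebra if $H$ is one. There is a positive Hopf algebra $R$ in ${}^L_L\YD$ such that $\Rep H$ is Morita equivalent to $\Rep(R\#L)$. In particular $\dim H=\dim R\cdot\dim L$.
\end{corollary}
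\begin{proof}
The exact functor $X\mapsto X_0$ from $\cP$ to $\Rep L$ has kernel $\cP_+$. Its left adjoint $N\mapsto(H/HH_{<0})\otimes_LN$ is also a right inverse. So $\cL\cong\Rep L$. We have $(X\otimes Y)_0=X_0\otimes Y_0$, and on such spaces the comultiplication and the associator act through their components in $H_0^{\otimes2}$ and $H_0^{\otimes3}$. These make $L$ a quasi-bialgebra, and a bialgebra if $H$ is a Hopf algebra. Since $\cL$ is rigid, $L$ has an antipode by the reconstruction theorems \cite[Chapter 5]{EGNO}. Now apply Theorem \ref{t:main}, and put $t=1$ in \eqref{eq:hh}.
\end{proof}

\section{Quantum doubles and Morita equivalence classes}
Let $R$ be a positive Hopf algebra in a braided finite tensor category $\cA$. Then $\YD_R(\cA)$ is graded, and it is nondegenerate if $\cA$ is \cite{Sh}. This is how small quantum groups arise from their nilpotent parts. We show that the construction is exhaustive.

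\begin{theorem}\label{t:double}
Let $\cZ$ be a graded nondegenerate braided finite tensor category. Then its Levi category $\cL$ is nondegenerate, and there is a positive Hopf algebra $R$ in $\cL$ with a graded braided equivalence
\[\cZ\cong\YD_R(\cL).\]
The assignment $(\cA,R)\mapsto\YD_R(\cA)$ is a bijection from equivalence classes of pairs, with $\cA$ nondegenerate and $R$ positive, to graded equivalence classes of graded nondegenerate braided finite tensor categories.
\end{theorem}

\subsection{Some preparations}
We begin by recovering a pair from its double.

\begin{proposition}\label{p:unique}
Let $R$ and $R'$ be positive Hopf algebras in braided finite tensor categories $\cA$ and $\cA'$, and put $\cZ=\YD_R(\cA)$.
\begin{itemize}
\item[(1)] In $\cZ$ we have $\nabla(\1)\cong A_R$ as algebras.
\item[(2)] A graded braided equivalence $\cZ\cong\YD_{R'}(\cA')$ induces a braided equivalence $\cA\cong\cA'$ taking $R$ to $R'$ as graded Hopf algebras.
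\item[(3)] Let $\cA$ be a fusion category. Then every $\Q^2$-grading of $\cZ$ whose first component is the given grading comes from a $\Q^2$-grading of the Hopf algebra $R$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Here $d_t(X)=\sum_nt^n\FPdim(X_n)$, so $v$ is the lowest degree. We have $A_R/\1\in\cP_+$, and every nonzero subcomodule of $A_R$ contains $\1$. Hence $A_R$ embeds in $\nabla(\1)$. Conversely, the projection of $\nabla(\1)$ onto its component $\1$ of degree zero is $R$-linear. The adjoint morphism $\nabla(\1)\to A_R$ is nonzero on the socle, so it is injective. The algebra structures agree by Lemma \ref{l:nabla}(3).

(2) A graded equivalence preserves $v$, and therefore $\nabla(\1)$. By (1) and \eqref{eq:AR} it induces a graded tensor equivalence ${}_R\cA\cong{}_{R'}\cA'$ compatible with the forgetful functors from the doubles. This restricts to a tensor equivalence $\cA\cong\cA'$ of the parts of degree zero. It commutes with $\gr$, so it takes $R$ to $R'$ by Lemma \ref{l:radford}. It also intertwines the functors $X\mapsto X_0$ defined on $\cP$. These are braided and essentially surjective, so the equivalence $\cA\cong\cA'$ is braided.

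(3) Form $A=\nabla(\1)$ with respect to the first grading. The subobject $A$ of the injective hull and its multiplication are uniquely characterized, so they are $\Q^2$-graded. Thus $\cZ_A\cong{}_R\cA$ is $\Q^2$-graded. Its subcategory $\cA$ inherits the second grading, which is trivial by Corollary \ref{c:fusion}.

The canonical filtration of a bigraded module is bigraded. So $\gr$ and its left adjoint respect both gradings, and $R$ is a bigraded Hopf algebra in $\cA$. Let $X\in\cZ$ be bigraded. Its underlying $R$-module corresponds to $X\otimes A$, and is therefore bigraded. Its coaction is recovered from the half-braiding of $X\otimes A$ with the regular module, so it has degree zero as well. Hence the bigraded objects of $\cZ$ are the bigraded Yetter-Drinfeld modules.
\end{proof}

\subsection{A proof of Theorem \ref{t:double}}
Let $A=\nabla(\1)$. It is commutative and exact by Lemma \ref{l:nabla} and Theorem \ref{t:cst}, and $\cD={}_A\cZ_A$ is positive by Proposition \ref{p:A}. Let $\cA$ be the category of local modules, so that $\cA\subset\cZ_A\subset\cD$. A graded tensor subcategory of a positive category is positive, because $d_t$ restricts and projective covers pass to quotients. Hence $\cA$ and $\cZ_A$ are positive.

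\emph{Step 1: $\cD_0\subset\cA$.} Let $M\in\cD_0$. It has no nonzero subobject $K\in\cP_+$, since $A\otimes K\otimes A\to M$ would then be a nonzero morphism from a bimodule of positive degrees. Consider the right action $M\otimes A\to M$, and the two maps obtained from the left action by the braiding and by its inverse. They agree on $M\otimes\1$, so their differences factor through $M\otimes(A/\1)\in\cP_+$ and vanish. Thus $M$ is a local module.

\emph{Step 2: $\cA=\cD_0$.} By Proposition \ref{p:pos}, $\cA\cong{}_{R'}\cA_0$ for a positive $R'$. By Theorem \ref{t:sy}, $\cA$ is nondegenerate. Therefore
\[\YD_{R'}(Z(\cA_0))\cong Z(\cA)\cong\cA\boxtimes\cA^{\rev}\]
is positive. In a positive category $\nabla(\1)=\1$, because $\nabla(\1)_{>0}$ is a subobject that misses the socle. Proposition \ref{p:unique}(1) now gives $R'=\1$. So $\cA=\cA_0=\cD_0$. The braiding of local modules is induced by that of $\cZ$, so the equivalence $\cD_0\cong\cL$ in the proof of Theorem \ref{t:main} is braided.

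\emph{Step 3.} We finish with a centralizer argument, in the manner of \cite{CLR}. Proposition \ref{p:pos} gives $\cZ_A\cong{}_R\cA$ with $R$ positive in $Z(\cA)=\cA\boxtimes\cA^{\rev}$. By Theorem \ref{t:sy} and \eqref{eq:center},
\[\cZ\boxtimes\cA^{\rev}\cong\YD_R(\cA\boxtimes\cA^{\rev}).\]
The objects of $\cA^{\rev}$ on the left go to the same objects on the right, placed in degree zero. So they carry the trivial action and coaction. For such objects the Yetter-Drinfeld condition says that their double braiding with $R$ is trivial. Hence $R$ lies in the factor $\cA$. Taking the centralizer of $\cA^{\rev}$ on both sides gives $\cZ\cong\YD_R(\cA)$.

This proves the surjectivity of the assignment. Injectivity is Proposition \ref{p:unique}(2). \hfill$\Box$

\subsection{The classification results}
An equivalence between two doubles need not respect their gradings. It can, however, be modified so that the gradings commute.

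\begin{theorem}\label{t:morita}
Let $\cA$ and $\cB$ be braided fusion categories, and let $V\in\cA$ and $W\in\cB$ have Nichols algebras of finite length. Then $\YD_{B(V)}(\cA)$ and $\YD_{B(W)}(\cB)$ are braided equivalent if and only if some braided equivalence $\cA\to\cB$ takes an iterated reflection of $V$ to $W$.
\end{theorem}
\begin{proof}
Sufficiency is Lemma \ref{l:refl}. For necessity, identify both categories with one category $\cZ$. The gradings with $\deg V=1$ and $\deg W=1$ give two cocharacters of the group $\mathbf G$ of Subsection \ref{ss:grad}. All maximal tori of $\mathbf G$ are conjugate, and the elements of $\mathbf G$ act by braided autoequivalences. So we may assume that the two cocharacters commute. They then define a $\Q^2$-grading of $\cZ$.

By Proposition \ref{p:unique}(3), the second grading comes from a grading of $B(V)$ that preserves $V$. Write $V=\bigoplus_iV_i$ with $V_i$ simple of second degree $a_i\in\Q$. From here on we use only the second grading. The equivalences of Lemma \ref{l:refl} are graded if $V_i^*$ is given the degree $-a_i$.

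Let $m(V)\le0$ be the lowest degree in $B(V)$. Suppose that $a_i<0$. As graded objects,
\[B(V)=K\otimes B(V_i),\qquad B(r_i(V))=K\otimes B(V_i^*),\]
so $m(r_i(V))>m(V)$. All degrees that occur under reflections lie in the cyclic subgroup of $\Q$ generated by the $a_j$. Hence after finitely many reflections we may assume that all $a_i\ge0$.

Let $V^0$ be the sum of the $V_i$ with $a_i=0$, and $\cA^0=\YD_{B(V^0)}(\cA)$. Then $B(V)=R\#B(V^0)$ for a positive Hopf algebra $R$ in $\cA^0$. By \eqref{eq:iter} we have a graded braided equivalence $\YD_R(\cA^0)\cong\YD_{B(W)}(\cB)$. Proposition \ref{p:unique}(2) gives a braided equivalence $\cA^0\cong\cB$ taking $R$ to $B(W)$. In particular $\cA^0$ is semisimple. Its object $A_{B(V^0)}$ has socle $\1$, so $V^0=0$. Thus $\cA^0=\cA$ and $R=B(V)$. Passing to primitive elements, we see that $V$ is taken to $W$.
\end{proof}

\begin{corollary}\label{c:pointed}
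Let $G,G'$ be finite groups of order invertible in $\k$, with $3$-cocycles $\Phi,\Phi'$. Let $V\in{}^{\k G}_{\k G}\YD^\Phi$ and $W\in{}^{\k G'}_{\k G'}\YD^{\Phi'}$ have finite-dimensional Nichols algebras. Then $\comod(B(V)\#\k G)$ and $\comod(B(W)\#\k G')$ are Morita equivalent if and only if some braided equivalence
\[{}^{\k G}_{\k G}\YD^\Phi\cong{}^{\k G'}_{\k G'}\YD^{\Phi'}\]
takes an iterated reflection of $V$ to $W$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{t:morita} to the centers.
\end{proof}

Finally we combine these results with \cite[Theorem 0.2]{HLYY}. It states that, in characteristic zero, a finite-dimensional pointed coquasi-Hopf algebra over an abelian group $G$ has associated coradically graded algebra $B(V)\#\k G$, with $V$ of finite type. The objects of finite type are described there by Heckenberger's arithmetic root systems \cite{H}.

\begin{theorem}\label{t:class}
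Suppose that $\k$ has characteristic zero.
\begin{itemize}
\item[(1)] Let $\cC$ be a graded finite tensor category with Levi category $\Vec_G^\Phi$, where $G$ is abelian. Then $\cC$ is Morita equivalent to $\comod(B(V)\#\k G)$ with $V$ of finite type. The pair $({}^{\k G}_{\k G}\YD^\Phi,V)$, taken up to braided equivalences and reflections, is a complete Morita invariant of such categories.
\item[(2)] Let $H$ be a finite-dimensional factorizable quasi-Hopf algebra. Suppose that it has a $\Z$-grading, with $R$-matrix of degree zero, for which the algebra \eqref{eq:L} is commutative. Then $\Rep H\cong\YD_{B(V)}(\cA)$ as braided categories, where $\cA$ is a nondegenerate pointed braided fusion category and $V$ is of finite diagonal type.
\end{itemize}
\end{theorem}
\begin{proof}
Let $R$ be a positive Hopf algebra in ${}^{\k G}_{\k G}\YD^\Phi$ with $G$ abelian, and let $V$ be its object of primitive elements. The quoted theorem, applied to $R\#\k G$ and to $R^*\#\k G$, shows that $R$ and $R^*$ are generated by their primitive elements. Equivalently, $V\to R_{>0}/R_{>0}^2$ is bijective. So the kernel of $T(V)\to R$ is a coideal contained in $\bigoplus_{n\ge2}V^{\otimes n}$, and hence lies in the Nichols ideal. The resulting surjection $R\to B(V)$ is injective on primitive elements, so it is an isomorphism.

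Now (1) follows from Theorem \ref{t:main}, \eqref{eq:center} and Corollary \ref{c:pointed}. In (2), the simple objects of $\cL=\Rep L$ are invertible, and distinct simple objects have no extensions because $L$ is commutative. In characteristic zero we also have $\operatorname{Ext}^1(\1,\1)=0$ \cite[Theorem 4.4.1]{EGNO}. Thus $\cL$ is a pointed braided fusion category, and its group of simple objects is abelian. Apply Theorem \ref{t:double}, and regard $R$ as a Hopf algebra in $Z(\cL)$.
\end{proof}

\section{Further examples and problems}
The Levi category is usually easy to compute, even when the simple objects of $\cC$ are not.

\begin{example}
Let $\mathfrak g=\bigoplus_n\mathfrak g_n$ be a finite-dimensional graded restricted Lie algebra in characteristic $p$, and let $H=u(\mathfrak g)$. The Poincar\'e-Birkhoff-Witt theorem gives $L=u(\mathfrak g_0)$. So $\Rep u(\mathfrak g)$ is Morita equivalent to $\Rep(R\#u(\mathfrak g_0))$ with $\dim R=p^{\dim\mathfrak g-\dim\mathfrak g_0}$. If $\mathfrak g_0$ is a torus, as for the principal grading of $\mathfrak{sl}_n$, then the latter category is pointed.
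\end{example}

\begin{example}
Let $\k$ have characteristic zero, and let $\Phi$ be an abelian $3$-cocycle on an abelian group $G$. Then ${}^{\k G}_{\k G}\YD^\Phi$ is pointed, so it is determined by a finite abelian group $M$ with a quadratic form $q$. An object $V$ is a family $\alpha_1,\dots,\alpha_\theta$ in $M$, and $r_i$ replaces $\alpha_j$ by $\alpha_j-c_{ij}\alpha_i$, where $(c_{ij})$ is the Cartan matrix of $V$. By Corollary \ref{c:pointed}, the datum $(M,q,\{\alpha_j\})$, taken up to isometries and reflections, is a complete Morita invariant.

Every finite-dimensional pointed Hopf algebra over an abelian group is a cocycle deformation of some $B(V)\#\k G$ \cite{AGI}. So this settles the Morita equivalence problem for all such Hopf algebras, with $M=G\times\widehat G$ and $q(g,\chi)=\chi(g)$.
\end{example}

Call a finite tensor category {\bf cuspidal} if no category Morita equivalent to it has a nontrivial grading. In characteristic zero fusion categories are cuspidal, by Corollary \ref{c:fusion}.

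\begin{proposition}
Every finite tensor category is Morita equivalent to ${}_R\cL$, where $\cL$ is cuspidal and $R=R_1\#\cdots\#R_s$, with $s\ge0$, is an iterated bosonization of positive Hopf algebras.
\end{proposition}
\begin{proof}
If $\cC$ is not cuspidal, then Theorem \ref{t:main} gives $Z(\cC)\cong\YD_{R_1}(Z(\cL_1))$ with $R_1\ne\1$. Hence $\FPdim(\cL_1)\le\FPdim(\cC)/2$. By induction $Z(\cL_1)\cong\YD_{R'}(Z(\cL))$ with $\cL$ cuspidal and $R'=R_2\#\cdots\#R_s$. Now use \eqref{eq:iter} and \eqref{eq:center}.
\end{proof}

The classification of all finite tensor categories up to Morita equivalence is thus divided into two problems. The first is to find the cuspidal categories. The second is to find the positive Hopf algebras in a given center; over $\Vec_G^\Phi$ this is the problem studied in \cite{HYZ,HLYY,Li1}. We have not solved either of them in general. We also leave open whether every grading of $Z(\cC)$ comes from a grading of a category Morita equivalent to $\cC$. By Theorem \ref{t:double}, this amounts to asking whether the Levi category of a center is again a center.

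\end{document}
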